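\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ox}{\otimes}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title[Quantum cohomology of the variety of lines]{Quantum cohomology of the variety of lines on a cubic hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give generators and relations for the quantum cohomology of the variety $F$ of lines on a smooth cubic hypersurface $X$ of dimension $n\geq5$. We deduce an isomorphism
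$QH^*(F)|_{q=1}\cong A^{[2]}\times A^{n-4}\times\CC^{(n-1)(n-4)/2}$,
where $A$ is the non-semisimple factor of $QH^*(X)|_{q=1}$ and $A^{[2]}$ is its Hilbert square in the sense of Lehn and Sorger.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $X\subset\PP^{n+1}$ be a smooth complex cubic hypersurface and let $F$ be the variety of lines contained in $X$. It is smooth of dimension $2n-4$, and $c_1(F)=(n-4)h$, where $h$ is the Pl\"ucker class~\cite{Huy}. We suppose that $n\geq5$ and put $r=n-4$. Then $F$ is a Fano manifold with $b_2=1$.

Cohomology has complex coefficients, and a class in $H^k$ is given degree $k/2$. The (small) quantum cohomology of $F$ is the space $QH^*(F)=H^*(F)[q]$, with $\deg q=r$, equipped with the product
$$
 \int_F(u_1\cdot u_2)\cup u_3=\sum_{d\geq0}\langle u_1,u_2,u_3\rangle_d\,q^d .
$$
The brackets are the genus zero Gromov--Witten invariants of Pl\"ucker degree $d$.

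For the cubic itself this ring was found by Beauville~\cite{Bea2}. Let $H$ be the primitive part of $H^n(X)$, with intersection form $(\ ,\ )$. His presentation gives
$$
 QH^*(X)|_{q=1}\cong A\times\CC^{n-1},\qquad A=\CC\oplus H\oplus\CC p,
$$
where $ab=(a,b)p$ and $ap=p^2=0$, for $a,b\in H$. The factor $A$ is the symplectic counterpart of the Kuznetsov component of the derived category of $X$.

Several results suggest that $F$ should behave like a Hilbert scheme of two points on this component. For $n=4$, Beauville and Donagi~\cite{BD} showed that $F$ is a deformation of the Hilbert square of a K3 surface, and Kemboi and Segal~\cite{KS} proved Galkin's conjecture that the derived category of $F$ is the symmetric square of the Kuznetsov component. For all $n$, Galkin and Shinder~\cite{GS} computed the Hodge structure of $F$ from that of $X^{[2]}$, and Belmans, Fu and Raedschelders~\cite{BFR} embedded the derived category of $F$ in that of $X^{[2]}$.

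On the level of rings, the Hilbert square is the construction $A\mapsto A^{[2]}$ of Lehn and Sorger~\cite{LS}. We find a presentation of $QH^*(F)$ for every $n\geq5$ and prove that
\begin{equation}
\label{eqn:main}
 QH^*(F)|_{q=1}\cong A^{[2]}\times A^{n-4}\times\CC^{(n-1)(n-4)/2}.
\end{equation}

To our knowledge the ring $QH^*(F)$ had not been determined for any $n\geq5$. The abelian/non-abelian correspondence~\cite{BCK,CK,Webb} gives access to the invariants of classes restricted from the Grassmannian. Residue formulae for quasimap invariants of Grassmannians are studied in~\cite{KOUY}, and machine computations for individual zero loci in flag varieties are in~\cite{Alex}. The restricted classes, however, span a space of dimension $\binom n2$, whereas the dimension of $H^*(F)$ grows like $4^n$. To reach the other classes we use the monodromy group, as was done for hypersurfaces in~\cite{CJ}. We view each isotypic component as a cyclic module over the invariant subring and compare the annihilators. This technique comes from the work of King and Newstead~\cite{KN} and of Mu\~noz~\cite{Mun} on the classical and quantum cohomology of moduli of rank two bundles.

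Section~\ref{sec:classical} collects what we need about the cup product. In section~\ref{sec:invariant} we derive the invariant part of $QH^*(F)$ from the mirror theorem, and in section~\ref{sec:spectrum} we describe its spectrum. Section~\ref{sec:quantum} contains the presentation of the whole ring (theorem~\ref{thm:presentation}). In section~\ref{sec:square} we prove~\eqref{eqn:main} (theorem~\ref{thm:main}). There we also show that $F$ satisfies Conjecture $\cO$ of Galkin, Golyshev and Iritani~\cite{GGI}, and that the factors in~\eqref{eqn:main} do not split when the product is deformed along invariant classes. For $n=5$ and $n=6$ the generators receive quantum corrections, which we compute in section~\ref{sec:low}.

\section{Classical cohomology ring of $F$}
\label{sec:classical}

Let $\cS$ be the tautological bundle on $\mathrm{Gr}(2,n+2)$ and let $x,y$ be the Chern roots of $\cS^\vee$. Put
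$$
 h=x+y,\quad c=xy,\quad s_k=\frac{x^{k+1}-y^{k+1}}{x-y},\quad D=(2x+y)(x+2y)=2h^2+c .
$$
We have $s_{k+1}=hs_k-cs_{k-1}$, and the cohomology of the Grassmannian is $\CC[h,c]/(s_{n+1},s_{n+2})$. The variety $F$ is the zero locus of a regular section of $\Sym^3\cS^\vee$. Throughout, $w$ runs over the roots $3x$, $2x+y$, $x+2y$, $3y$ of this bundle, so $\prod w=9cD$. For a symmetric power series $f$,
\begin{equation}
\label{eqn:int}
 \int_Ff=-\frac12\Res\frac{f(x,y)\,(x-y)^2\prod w}{(xy)^{n+2}},
\end{equation}
where $\Res$ takes the coefficient of $x^{-1}y^{-1}$.

Set $\e=(-1)^n$ and $j_k=(2^{k+1}+(-1)^k)/3$. Then $\dim H=2j_n$, and
\begin{equation}
\label{eqn:j}
 j_n=j_{n-1}+2j_{n-2},\qquad j_n+\e=4j_{n-2},\qquad 2j_{n-2}-j_{n-1}=\e .
\end{equation}
The value of $s_k$ at $(x,y)=(2,-1)$ is $j_k$, so $s_k\equiv j_kh^k$ modulo $D$. Therefore
$$
 \eta=\frac{j_nhs_{n-1}-j_{n-1}s_n}{D},\qquad \rho=j_ns_{n-1}-2h\eta
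$$
are polynomials in $h,c$, of degrees $n-2$ and $n-1$. Substituting $c=D-2h^2$ gives
\begin{equation}
\label{eqn:syz}
 D\rho=j_ncs_{n-1}+2j_{n-1}hs_n,\qquad c\eta=h\rho-j_{n-1}s_n .
\end{equation}

Let $\Gamma\subset GL(H)$ be the Zariski closure of the monodromy group of the family of all smooth cubics. It is the full orthogonal group for $n$ even and the symplectic group for $n$ odd~\cite{Bea1}. Write $S^*H$ for the free graded commutative algebra on $H$, which is the symmetric algebra for $n$ even and the exterior algebra for $n$ odd. There are contractions $S^2H\to\CC$, $ab\mapsto(a,b)$, and
$$
 \iota:S^3H\to H,\qquad \iota(a_1a_2a_3)=(a_1,a_2)a_3+(a_2,a_3)a_1+(a_3,a_1)a_2 .
$$
Call their kernels $S^2_0H$ and $S^3_0H$. The $\Gamma$-modules $\CC$, $H$, $S^2_0H$, $S^3_0H$ are irreducible and pairwise non-isomorphic.

Take bases of $H$ with $(e_i,e^k)=\delta_{ik}$ and put $\omega=\frac1{2j_n}\sum e_ie^i\in S^2H$. This element is invariant, and $ab-(a,b)\omega\in S^2_0H$. Since $\sum(e^i,a)e_i=\sum(a,e_i)e^i=\e a$,
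\begin{equation}
\label{eqn:iota}
 \iota(\omega a)=\Big(1+\frac{\e}{j_n}\Big)a=\frac{4j_{n-2}}{j_n}\,a .
\end{equation}
In particular $S^3H=S^3_0H\oplus\omega H$. We also have
\begin{equation}
\label{eqn:onto}
 \iota(S^2_0H\cdot H)=H .
\end{equation}
Indeed, the left hand side is a submodule, and $\iota(a_1a_2a_3)\neq0$ when $a_1,a_2$ are independent, $(a_1,a_2)=0$ and $(a_2,a_3)=1$.

\begin{prop}[\cite{GS}]
\label{prop:GS}
As a monodromy representation, $H^*(F)$ is the direct sum of an invariant part $H_I$ of dimension $\binom n2$, one copy of $H$ in $H^{n-2+2k}(F)$ for each $0\leq k\leq n-2$, and one copy of $S^2_0H$ in $H^{2n-4}(F)$.
\end{prop}

\begin{proof}
The result is stated in~\cite{GS} for Hodge structures, and we recall why it holds for representations. The blow-up of $X^{[2]}$ along a $\PP^2$-bundle over $F$ is isomorphic to the blow-up of a $\PP^n$-bundle over $X$ along a $\PP^1$-bundle over $F$ (see~\cite{BFR}). This construction works in families. Let $t$ denote a shift of degree by one. In the Grothendieck ring of graded representations, the blow-up formula gives
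$$
 t^2[F]=[X^{[2]}]-[\PP^n][X]=S^2[X]+(t+\cdots+t^{n-1})[X]-[\PP^n][X].
$$
Substitute $[X]=[\PP^n]+H$. The coefficient of $H$ is $t+\cdots+t^{n-1}$, that of $S^2_0H$ is $1$, and there remain $\binom{n+2}2+1-2(n+1)=\binom n2$ trivial summands. By Deligne's theorem the monodromy representation is semisimple.
\end{proof}

So $\Gamma$ acts on $H^*(F)$. It respects the quantum product, because Gromov--Witten invariants are deformation invariant.

Let $\pi:\PP(\cS)\to F$ be the universal line and $e:\PP(\cS)\to X$ the evaluation map. For $a\in H$ we also write $a$ for the class $\pi_*e^*a\in H^{n-2}(F)$. The next computation is standard (compare~\cite{BD,Huy}).

\begin{lem}
\label{lem:cup}
For $a,b\in H$, the following hold in $H^*(F)$:
$$
 ca=0,\qquad hab=-\tfrac13(a,b)s_{n-1},\qquad \int_Fh^{n-2}ab=-6(a,b).
$$
Hence $s_{n-1}\neq0$, and the copies of $H$ in proposition~\ref{prop:GS} are the spaces $h^kH$, $0\leq k\leq n-2$.
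\end{lem}

\begin{proof}
Let $\xi$ be the pull-back by $e$ of the hyperplane class, so $\xi^2=h\xi-c$ and $\pi_*\xi^k=s_{k-1}$. Write $e^*a=\xi a+a'$ with $a'\in H^*(F)$. Primitivity gives $\xi e^*a=0$, that is $a'=-ha$ and $ca=0$. Now apply $\pi_*$ to
$$
 (\xi-h)^2ab=e^*a\,e^*b=\tfrac13(a,b)\xi^n
$$
to get the second formula. The lines through a general point of $X$ form a complete intersection of type $(1,2,3)$ in $\PP^n$, so $\int h^{n-3}\xi^n=3\cdot6$. This gives the third one.
\end{proof}

\begin{lem}
\label{lem:ambient}
$H_I=\CC[h,c]/(\rho,s_n)$.
\end{lem}

\begin{proof}
By~\eqref{eqn:syz} the ideal $(\rho,s_n)$ contains $cs_{n-1}$, hence $s_{n+1}$ and $s_{n+2}$. So the quotient is an Artinian complete intersection, of dimension $\binom n2$ and with socle in degree $2n-4$.

On the Grassmannian $cs_n=hs_{n+1}-s_{n+2}=0$ and $c^2s_{n-1}=c(hs_n-s_{n+1})=0$. So $cDs_n$ and $cD\rho$ vanish there, and $(\rho,s_n)$ lies in the kernel of the pairing $\int_Ff_1f_2$ on $\CC[h,c]$. This kernel does not contain the socle, as $\int_Fh^{2n-4}\neq0$, so it equals $(\rho,s_n)$. The lemma follows, since $h,c\in H_I$ and $\dim H_I=\binom n2$.
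\end{proof}

\section{Computation of the invariant part}
\label{sec:invariant}

For $\sigma\in H^*(F)$ even, let $\cdot_\sigma$ be the big quantum product. It coincides with the small one when $\sigma$ is a multiple of the unit. The descendant invariants define the usual fundamental solution $M(\sigma,z)$. This is a formal series in $q,\sigma,z^{-1}$ of endomorphisms of $H^*(F)$, equal to the identity for $q=\sigma=0$, which satisfies
\begin{gather*}
 z\partial_vM=M\circ(v\,\cdot_\sigma),\qquad
 \int_FM(\sigma,z)u\cup M(\sigma,-z)v=\int_Fu\cup v,\\
 M=\mathrm{id}+O(z^{-1}),\qquad M1=1+\sigma z^{-1}+O(z^{-2}).
\end{gather*}

For $\tau\in\CC[h,c]$, regarded as a symmetric polynomial in $x,y$, define
\begin{multline*}
 I_\tau(z)=\sum_{d_1,d_2\geq0}(-q)^{d_1+d_2}\,\tau(x+d_1z,y+d_2z)\,\frac{x-y+(d_1-d_2)z}{x-y}\\
 \times\frac{\prod_w\prod_{l=1}^{w(d)}(w+lz)}{\prod_{l=1}^{d_1}(x+lz)^{n+2}\prod_{l=1}^{d_2}(y+lz)^{n+2}},
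\end{multline*}
where $w(d)$ is the value of $w$ at $d=(d_1,d_2)$. The coefficient of each power of $q$ is a symmetric power series in $x,y$, and so defines an element of $H_I[z,z^{-1}]$. We extend $I_\tau$ linearly in $\tau$. The only enumerative input of this paper is the following mirror theorem.

\begin{thm}[\cite{CK,Webb}]
\label{thm:mirror}
Let $\tau_1,\tau_2\in\CC[h,c]$. There exist $\sigma\in H^*(F)[[q,t_1,t_2]]$, without constant term, and $P\in H^*(F)[z][[q,t_1,t_2]]$ such that
$$
 I_{\exp((t_1\tau_1+t_2\tau_2)/z)}=M(\sigma,z)P .
$$
\end{thm}

This says that the big $I$-function of Ciocan-Fontanine and Kim lies on Givental's Lagrangian cone. We use it for the Grassmannian twisted by the convex bundle $\Sym^3\cS^\vee$, with the closed formula of~\cite[section 6]{Webb}, and restrict to $F$ by~\cite{KKP}.

Put $\Lambda=\CC[q,h,c]$ and $QH_I=H_I[q]\subset QH^*(F)$.

\begin{lem}
\label{lem:kappa}
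There is a surjective homomorphism of graded $\CC[q]$-algebras $\kappa:\Lambda\to QH_I$, equal modulo $q$ to the map of lemma~\ref{lem:ambient}, with the following properties.
\begin{enumerate}
\item The series $\int_FI_\tau(z)\cup I_1(-z)$ has no negative powers of $z$, and its value at $z=0$ is $\int_F\kappa(\tau)$.
\item If $I_\tau-\lambda qzI_1=u+O(z^{-1})$, with $\lambda\in\CC$ and $u\in QH_I$, then $\kappa(\tau)=u$. In particular $\kappa(\tau)=\tau$ when $\deg\tau<r$.
\end{enumerate}
\end{lem}

\begin{proof}
Give $z$ degree $1$. The coefficient of $q^m$ in $I_\tau$ has degree $\deg\tau-rm$. So $I_\tau=\tau+O(z^{-1})$ when $\deg\tau<r$, and $I_1=1+\sigma_0z^{-1}+O(z^{-2})$ with $\sigma_0$ a multiple of the unit. Hence at $t=0$ we have $P=1$ and $\sigma=\sigma_0$ in theorem~\ref{thm:mirror}.

Put $M_0=M(\sigma_0,z)$. Apply $z\partial_i$ and $z^2\partial_1\partial_2$ to the identity of the theorem and set $t=0$. The left hand side becomes $I_{\tau_i}$ and $I_{\tau_1\tau_2}$, respectively, so
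$$
 M_0^{-1}I_{\tau_i}=\partial_i\sigma+O(z),\qquad
 M_0^{-1}I_{\tau_1\tau_2}=\partial_1\sigma\cdot\partial_2\sigma+O(z).
$$
Thus $M_0^{-1}I_\tau$ has no negative powers of $z$, and $\kappa(\tau)=M_0^{-1}I_\tau|_{z=0}$ is multiplicative. As $M_0$ is homogeneous and commutes with the monodromy, $\kappa$ preserves degrees and takes values in $QH_I$. Extend it linearly in $q$. It is onto modulo $q$, hence onto by the graded Nakayama lemma.

Property (1) follows from the unitarity of $M_0$, because $I_1=M_01$. In the situation of (2), $M_0^{-1}I_\tau-\lambda qz$ equals $u+O(z^{-1})$ and has no negative powers of $z$, so it equals $u$.
\end{proof}

We now deform the polynomials of section~\ref{sec:classical}. Define
\begin{equation}
\label{eqn:hat}
\begin{aligned}
 \hat s_{n-1}&=s_{n-1}+54q\,hD, &\qquad \hat\eta&=\eta+27q\,(4j_{n-2}h^2+j_{n-1}c),\\
 \hat s_n&=s_n+27q\,(2h^2-c)D, & \hat\rho&=\rho+108q\,h(j_{n-1}h^2+j_{n-2}c).
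\end{aligned}
\end{equation}
By~\eqref{eqn:j}, $\hat\eta$ and $\hat\rho$ are obtained from $\hat s_{n-1}$ and $\hat s_n$ by the formulae which define $\eta$ and $\rho$. Consequently
\begin{equation}
\label{eqn:hatsyz}
\begin{gathered}
 \hat\rho=j_n\hat s_{n-1}-2h\hat\eta,\qquad c\hat\eta=h\hat\rho-j_{n-1}\hat s_n,\\
 D\hat\rho=j_nc\hat s_{n-1}+2j_{n-1}h\hat s_n .
\end{gathered}
\end{equation}
Put $\phi=h^2(h^r+108q)$. Modulo $c$ we have
\begin{equation}
\label{eqn:modc}
 \hat\eta\equiv j_{n-2}\phi,\qquad \hat\rho\equiv j_{n-1}h\phi,\qquad \hat s_n\equiv h^2\phi .
\end{equation}
Finally, let $G(T)=T^{n+1}+27qD\,T^2(T+h)\in\Lambda[T]$. Direct expansion gives
\begin{equation}
\label{eqn:G}
 \hat s_n=\frac{G(x)-G(y)}{x-y},\qquad c\hat s_{n-1}=\frac{yG(x)-xG(y)}{x-y}.
\end{equation}

\begin{prop}
\label{prop:J0}
The kernel of $\kappa$ is $J_0=(\hat\rho,\hat s_n)$.
\end{prop}

\begin{proof}
We first show that
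\begin{equation}
\label{eqn:trace}
 \int_F\kappa(\tau)=-\frac92\Res\frac{\tau\,(x-y)^2D}{G(x)G(y)},
\end{equation}
where the fraction is expanded in powers of $q$. Compute $\int_FI_\tau(z)\cup I_1(-z)$ by~\eqref{eqn:int}, for a complex number $z\neq0$. Take the term with index $d'$ in the first factor and $d''$ in the second, put $d=d'+d''$, and translate $(x,y)$ by $d'z$. This term is $-\frac12(-q)^{d_1+d_2}$ times the residue at $(d_1'z,d_2'z)$ of
$$
 \tau(x,y)\,(x-y)\big(x-y-(d_1-d_2)z\big)\,
 \frac{\prod_w\prod_{l=0}^{w(d)}(w-lz)}{\prod_{l=0}^{d_1}(x-lz)^{n+2}\prod_{l=0}^{d_2}(y-lz)^{n+2}} .
$$
For fixed $d$, the sum over $d'$ collects all the residues. It is thus an integral over a large torus $|x|=|y|=\text{constant}$, in which we may let $z$ tend to $0$. Now
$$
 \prod_ww^{w(d)}=\big(27Dx^3(x+h)\big)^{d_1}\big(27Dy^3(y+h)\big)^{d_2}.
$$
Summing the two geometric series and using lemma~\ref{lem:kappa}(1), we get~\eqref{eqn:trace}.

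The expansion of $1/G(y)$ has no negative powers of $x$, and that of $1/G(x)$ has no negative powers of $y$. So the residue in~\eqref{eqn:trace} vanishes when the numerator lies in the ideal $(G(x),G(y))$. By~\eqref{eqn:hatsyz} and~\eqref{eqn:G}, this happens for all $\tau\in J_0$. As $\kappa$ is onto and the Poincar\'e pairing is non-degenerate on $H_I$, we get $\kappa(J_0)=0$.

By lemma~\ref{lem:ambient}, the graded $\CC[q]$-module $\Lambda/J_0$ is generated by $\binom n2$ elements. It surjects onto $QH_I$, which is free of that rank, so the two are isomorphic.
\end{proof}

\section{The spectrum of the invariant part}
\label{sec:spectrum}

In this section $q=1$. Let $Z=\Spec\Lambda/(J_0,q-1)$. This is a subscheme of length $\binom n2$ of the plane with coordinates $(h,c)$. Its points are governed by the polynomial
$$
 f(t)=t^{n-1}(2+t)-(1+2t).
$$
Write $2+e^{i\theta}=|2+e^{i\theta}|\,e^{i\beta(\theta)}$ with $|\beta|<\pi/2$, and set $\psi(\theta)=(n-2)\theta+2\beta(\theta)$.

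\begin{lem}
\label{lem:roots}
The function $\psi$ is strictly increasing, and the roots of $f$ are simple. They are the $n-2$ numbers $e^{i\theta}$ with $\psi(\theta)\in2\pi\ZZ$, together with a pair $t_0,t_0^{-1}$, where $-1<t_0<0$.
\end{lem}

\begin{proof}
For $t=e^{i\theta}$ we have $1+2t=t\,\overline{(2+t)}$, so $f(t)=(1+2t)(e^{i\psi(\theta)}-1)$. Also $\beta'=\operatorname{Re}\frac t{2+t}\geq-1$, so $\psi'\geq n-4>0$. This gives exactly $n-2$ roots on the unit circle, all simple. Since $t^nf(1/t)=-f(t)$, the other two are mutually inverse. The one inside the circle is unique, hence real, and it is negative because $f<0$ on $[0,1)$.
\end{proof}

\begin{prop}
\label{prop:Z}
The scheme $Z$ consists of
\begin{enumerate}
\item the origin, with length $6$;
\item the $r$ points $c=0$, $h^r=-108$, each with local ring $\CC[c]/(c^2)$;
\item $r(n-1)/2$ reduced points with $c\neq0$. These are given by $y=tx$, where
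$$
 f(t)=0,\qquad t\neq1,\qquad x^r=-27(2+t)^2(1+2t),
$$
up to the exchange of $x$ and $y$.
\end{enumerate}
\end{prop}

\begin{proof}
Where $D=0$ we have $\hat s_n=j_nh^n$. So $D$ is invertible on $Z$ away from the origin, and by~\eqref{eqn:hatsyz} the equations of $Z$ there are $\hat s_n=c\hat s_{n-1}=0$.

Suppose that $x=y\neq0$ at a point of $Z$. By~\eqref{eqn:G}, $x$ is then a double root of $G(T)$, hence of $T^{n-1}+27D(T+2x)$. This forces $x^{n-2}=-81D$ and $(n-1)x^{n-2}=-27D$, which is impossible. So away from the origin $(x,y)$ are local coordinates along $Z$, and the equations become $G(x)=G(y)=0$.

Near a point with $y=0$ and $x\neq0$, $G(y)$ is $y^2$ times a unit, and $G(x)\equiv x^5(x^r+108)$ modulo $y$. This gives (2). Where $xy\neq0$ we put $y=tx$, and the equations read
$$
 x^r=-27(2+t)^2(1+2t),\qquad t^{n-1}x^r=-27(2+t)(1+2t)^2 .
$$
As $D\neq0$, the second can be replaced by $f(t)=0$. None of $0$, $-2$, $-\frac12$ is a root of $f$, so lemma~\ref{lem:roots} gives (3). The length left for the origin is $\binom n2-2r-r(n-1)/2=6$.
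\end{proof}

\section{Quantum cohomology of $F$}
\label{sec:quantum}

From now on all products are quantum products. We regard $QH^*(F)$ as a $\Lambda$-algebra through $\kappa$, so the letters $h$ and $c$ stand for $\kappa(h)$ and $\kappa(c)$. By lemma~\ref{lem:kappa} these are the Chern classes of $\cS^\vee$ when $n\geq7$. The inclusion $H\subset H^{n-2}(F)$ extends to an equivariant homomorphism
\begin{equation}
\label{eqn:epi}
 \Lambda\ox S^*H\to QH^*(F),
\end{equation}
and we keep the name $\omega$ for the image of $\omega$.

By lemma~\ref{lem:cup} and the graded Nakayama lemma, the isotypic component of $H$ in $QH^*(F)$ is $H\ox\Lambda/J_1$, for a homogeneous ideal $J_1\supset J_0$. Moreover $1,h,\ldots,h^{n-2}$ is a basis of $\Lambda/J_1$ over $\CC[q]$.

\begin{lem}
\label{lem:nil}
The non-trivial isotypic components of $QH^*(F)|_{q=1}$ lie in its nilradical. If $\varepsilon$ is the idempotent of a reduced point of $Z$, then $\varepsilon\,QH^*(F)|_{q=1}=\CC\varepsilon$.
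\end{lem}

\begin{proof}
The quotient by the nilradical is a finite product of copies of $\CC$. The identity component of $\Gamma$ acts trivially on it, which proves the first assertion.

Let $V$ be the sum of the non-trivial isotypic components of $\varepsilon\,QH^*(F)|_{q=1}$. The Poincar\'e pairing is non-degenerate on $V$. For $u,v\in V$, the invariant component of $uv$ lies both in $\CC\varepsilon$ and in the nilradical, so it is zero. Hence $\int_Fuv=0$, and $V=0$.
\end{proof}

\begin{prop}
\label{prop:J1}
$J_1=(c,h\phi)$.
\end{prop}

\begin{proof}
As $c$ annihilates $H$ modulo $q$, the ideal $J_1$ contains an element $c-\ell$, with $\ell\in q\,\CC[q,h]$ homogeneous of degree $2$. We claim that $\ell=0$.

Put $q=1$. Then $J_1$ defines a subscheme $Z_1\subset Z$ of length $n-1\geq4$, contained in the line $c=\ell$. By lemma~\ref{lem:nil} it misses the reduced points of $Z$, so by proposition~\ref{prop:Z} it is supported on the line $c=0$. Suppose that the two lines are different. Then $Z_1$ is supported at one point, which must be the origin because of the length. So $\ell=\lambda h$ with $\lambda\neq0$. On this line
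$$
 \hat s_n=s_n+27(4h^4-c^2)=-27\lambda^2h^2+O(h^3),
$$
since each monomial in $h,c$ of degree $n\geq5$ has at least three factors. So $Z_1$ has length at most $2$, a contradiction.

Thus $c\in J_1$, and then $h\phi\in J_1$ by~\eqref{eqn:modc}. Both $\Lambda/(c,h\phi)$ and $\Lambda/J_1$ are free of rank $n-1$ over $\CC[q]$, so the ideals agree.
\end{proof}

\begin{lem}
\label{lem:omega}
In $QH^*(F)$ we have $\omega=-\frac2{3j_n}\hat\eta$, and $a_1a_2a_3=-\frac16\phi\,\iota(a_1a_2a_3)$ for all $a_i\in H$.
\end{lem}

\begin{proof}
The element $\omega$ is invariant, so it is represented by some $g\in\Lambda$ of degree $n-2$. By proposition~\ref{prop:J1}, $c\omega=0$. Hence $cg=\lambda\hat\rho+\mu\hat s_n$, with $\lambda\in\CC[q,h]$ of degree $1$ and $\mu\in\CC$. Reducing modulo $c$ and using~\eqref{eqn:modc}, we find $j_{n-1}\lambda=-\mu h$. Then~\eqref{eqn:hatsyz} shows that $g$ is a constant multiple of $\hat\eta$. The constant can be read at $q=0$, where
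$$
 h\omega=-\tfrac13s_{n-1}\neq0,\qquad h\eta=\tfrac12j_ns_{n-1},
$$
by lemmas~\ref{lem:cup} and~\ref{lem:ambient}. This proves the first formula.

The module $S^3_0H$ does not occur in $H^*(F)$, so it is killed by~\eqref{eqn:epi}. Thus it is enough to check the second formula on $\omega H$. By~\eqref{eqn:modc} and~\eqref{eqn:iota},
$$
 \omega a=-\frac{2j_{n-2}}{3j_n}\,\phi a=-\frac16\,\phi\,\iota(\omega a),
$$
as required.
\end{proof}

\begin{prop}
\label{prop:J2}
The map~\eqref{eqn:epi} identifies $S^2_0H[q]$ with the isotypic component of $S^2_0H$ in $QH^*(F)$. The annihilator of this component is $J_2=(h,c)$.
\end{prop}

\begin{proof}
By lemma~\ref{lem:omega} and~\eqref{eqn:onto}, $S^2_0H\cdot H=\phi H$ in $QH^*(F)$. Modulo $q$ this is $h^{n-2}H\neq0$. So the cup product $S^2_0H\to H^*(F)$ is non-zero, and the first assertion follows from proposition~\ref{prop:GS}.

The same equality gives $\phi J_2\subset J_1$, and hence $J_2\subset(h,c)$ by proposition~\ref{prop:J1}. As $\Lambda/J_2$ is free of rank one over $\CC[q]$, this inclusion is an equality.
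\end{proof}

We can now write down the ring.

\begin{thm}
\label{thm:presentation}
Let $F$ be the variety of lines on a smooth cubic of dimension $n\geq5$. Then $QH^*(F)$ is the quotient of $\CC[q,h,c]\ox S^*H$ by the relations
$$
 \left\{\begin{array}{l}
 c\,a=0\\[2pt]
 h\,ab=-\frac13(a,b)\,\hat s_{n-1}\\[2pt]
 \omega=-\frac2{3j_n}\,\hat\eta\\[2pt]
 a_1a_2a_3=-\frac16h^2(h^{n-4}+108q)\big((a_1,a_2)a_3+(a_2,a_3)a_1+(a_3,a_1)a_2\big)
 \end{array}\right.
$$
for $a,b,a_i\in H$, where $\hat s_{n-1}$ and $\hat\eta$ are given by~\eqref{eqn:hat}.
\end{thm}

\begin{proof}
Only the second relation remains to be checked in $QH^*(F)$. By proposition~\ref{prop:J2}, $hab=(a,b)h\omega$. By lemma~\ref{lem:omega} and~\eqref{eqn:hatsyz}, $h\omega=-\frac13\hat s_{n-1}$.

Let $Q$ be the algebra with the stated presentation. In $Q$ we have $h\omega=-\frac13\hat s_{n-1}$ and $c\omega=0$. With the third relation and~\eqref{eqn:hatsyz}, these give $\hat\rho=\hat s_n=0$. Therefore $J_0$ vanishes in $Q$, and $J_1=J_0+(c)$ annihilates $H$. The first two relations show that $J_2$ annihilates $S^2_0H$. The last two show that $1$, $H$ and $S^2_0H$ generate $Q$ as a $\Lambda$-module. So there is a surjection
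$$
 \Lambda/J_0\,\oplus\,(H\ox\Lambda/J_1)\,\oplus\,(S^2_0H\ox\Lambda/J_2)\to Q .
$$
Its composition with $Q\to QH^*(F)$ is bijective, by propositions~\ref{prop:GS}, \ref{prop:J0}, \ref{prop:J1} and~\ref{prop:J2}. Hence $Q\cong QH^*(F)$.
\end{proof}

\section{Comparison with the quantum cohomology of $X$}
\label{sec:square}

Recall the algebra $A=\CC\oplus H\oplus\CC p$ of the introduction. The space $H$ has the parity of $n$, and $A$ is a Frobenius algebra, the trace being the coefficient of $p$. Let $m:A\ox A\to A$ be the product and $\Delta:A\to A\ox A$ its adjoint, with the usual sign rule. Following~\cite{LS}, put
$$
 A^{[2]}=(A\ox A)^{\mathfrak S_2}\oplus A\,\delta,\qquad
 \gamma\cdot u\delta=m(\gamma)u\,\delta,\qquad u\delta\cdot v\delta=\Delta(uv),
$$
where $\delta$ is even, $\gamma\in(A\ox A)^{\mathfrak S_2}$ and $u,v\in A$. The product is associative because $\Delta$ is $A\ox A$-linear. The opposite sign in the last formula gives an isomorphic algebra, on replacing $\delta$ by $\sqrt{-1}\,\delta$. Note that
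\begin{equation}
\label{eqn:dim}
 \dim A^{[2]}=6+3\dim H+\dim S^2_0H .
\end{equation}

\begin{lem}
\label{lem:LS}
The algebra $A^{[2]}$ is the quotient of $\CC[\delta]\ox S^*H$ by the relations
$$
 \delta\,S^2_0H=0,\qquad a_1a_2a_3=\tfrac12\delta^2\iota(a_1a_2a_3),\qquad \delta^3=2\e j_{n-2}\,\delta\omega,
$$
where $a\in H$ is sent to $a\ox1+1\ox a$.
\end{lem}

\begin{proof}
In $A^{[2]}$, the image of $\delta ab$ is $4(a,b)p\delta$. This gives the first relation, and $\delta\omega=4p\delta$. With $b=\iota(a_1a_2a_3)$, both sides of the second relation go to $\Delta(b)=p\ox b+b\ox p$. Lastly,
$$
 \delta^3=m\Delta(1)\,\delta=(2+\e\dim H)\,p\delta=8\e j_{n-2}\,p\delta
$$
by~\eqref{eqn:j}, which is the third relation.

Let $U$ be the algebra with this presentation. Give $H$ and $\delta$ weight $1$, and $p$ weight $2$. We check that $U\to A^{[2]}$ is onto. In weight $2$ the image contains $H\delta$ and $S^2_0H$. It also contains the invariants $\omega$ and $\delta^2$, which are both equal to $p\ox1+1\ox p$ modulo $H\ox H$. They are different, since $\delta\omega\neq\delta^3$, so they are independent and span the invariants of weight $2$. The part of weight $3$ is spanned by $\delta^2H$ and $\delta\omega$, and that of weight $4$ by $\delta^2\omega=4\,p\ox p$.

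On the other hand, the relations show that the part of weight $3$ of $U$ is spanned by $\delta^2H$ and $\delta\omega$. The first two relations and~\eqref{eqn:onto} give $\delta^3H=0$. So the part of weight $4$ is spanned by $\delta^2\omega$, which is a multiple of $\delta^4$. This element is killed by $H$, and also by $\delta$, as $\delta^3\omega=0$. Hence $\dim U$ is at most the number~\eqref{eqn:dim}.
\end{proof}

\begin{thm}
\label{thm:main}
For every $n\geq5$ there is a $\Gamma$-equivariant isomorphism of $\ZZ/2\ZZ$-graded algebras
$$
 QH^*(F)|_{q=1}\cong A^{[2]}\times A^{n-4}\times\CC^{(n-1)(n-4)/2}.
$$
The three kinds of factors correspond, in this order, to the three kinds of points in proposition~\ref{prop:Z}.
\end{thm}

\begin{proof}
The idempotents of the points of $Z$ split the ring into factors. Those of the reduced points are copies of $\CC$, by lemma~\ref{lem:nil}.

Consider a point with $c=0$ and $h^r=-108$. By propositions~\ref{prop:J1} and~\ref{prop:J2} its factor is $\CC[c]/(c^2)\oplus H$, with $cH=0$ and $ab=(a,b)\omega$. Here $\omega$ is nilpotent by lemma~\ref{lem:nil}, and non-zero by Poincar\'e duality. So it is a non-zero multiple of $c$, and the factor is isomorphic to $A$.

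Let $B$ be the factor of the origin and $B_I$ its invariant part, so that
$$
 B=B_I\oplus\big(H\ox\CC[h]/(h^3)\big)\oplus S^2_0H .
$$
By proposition~\ref{prop:Z} and~\eqref{eqn:dim}, $\dim B=\dim A^{[2]}$. So it suffices to find generators of $B$ which satisfy the relations of lemma~\ref{lem:LS}.

Filter $B_I=\CC[[h,c]]/(\hat\rho,\hat s_n)$ by the degree in $h,c$. Since $n\geq5$, the terms of lowest degree of $\hat\rho$ and $\hat s_n$ are multiples of
$$
 h(j_{n-1}h^2+j_{n-2}c)\qquad\text{and}\qquad 4h^4-c^2 .
$$
These are coprime, because $j_{n-1}\neq2j_{n-2}$. The quotient of $\CC[h,c]$ by them is spanned by $h^3$ in degree $3$ and by $h^4$ in degree $4$, and it vanishes in higher degrees. Hence in $B_I$ every monomial of degree at least $4$ is a constant multiple of $h^4$, and by~\eqref{eqn:j}
$$
 hD\equiv\Big(2-\frac{j_{n-1}}{j_{n-2}}\Big)h^3=\frac{\e}{j_{n-2}}\,h^3\pmod{h^4}.
$$
Now $h\omega=-\frac13\hat s_{n-1}\equiv-18hD$ modulo $h^4$. So for some $\lambda\in\CC$,
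\begin{equation}
\label{eqn:36}
 2\e j_{n-2}\,h\omega=h^3(-36+\lambda h).
\end{equation}
Choose a square root $v\in B_I$ of the unit $-36+\lambda h$, and put $\delta=vh$.

We have $\delta S^2_0H=0$ by proposition~\ref{prop:J2}. As $h^3H=0$ in $B$, for $a\in H$ we get
$$
 \tfrac12\delta^2a=-18h^2a=-\tfrac16\phi a ,
$$
so the second relation of lemma~\ref{lem:LS} holds by lemma~\ref{lem:omega}. The third one is~\eqref{eqn:36} multiplied by $v$.

Finally, let $\mathfrak m$ be the maximal ideal of $B_I$. Since $\eta$ has degree at least $3$, we have $\hat\eta\equiv27j_{n-1}c$ modulo $\mathfrak m^2$. So $\delta$ and $\omega$ generate $B_I$, and $\delta$ and $H$ generate $B$.
\end{proof}

\begin{rem}
The second relation of lemma~\ref{lem:LS} fixes the constant term of $v^2$, and so does the third. The agreement of the two values is what ties $B$ to the Euler characteristic $8\e j_{n-2}$ of $A$. For $n=4$ this number is $24$, the Euler characteristic of a K3 surface.
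\end{rem}

\begin{cor}
\label{cor:O}
The variety $F$ satisfies Conjecture $\cO$ of~\cite{GGI}. That is, the spectral radius $T$ of multiplication by $c_1(F)$ on $QH^*(F)|_{q=1}$ is a simple eigenvalue, and every eigenvalue of modulus $T$ is $T$ times an $r$-th root of unity.
\end{cor}

\begin{proof}
The eigenvalues of $\kappa(h)$ are the values of $h$ on $Z$. At the reduced points
$$
 h^r=-27(1+t)^r(2+t)^2(1+2t).
$$
Exchanging $x$ and $y$ if necessary, either $t=t_0$, or $t=e^{i\theta_k}$ with $0<\theta_k\leq\pi$ and $\psi(\theta_k)=2\pi k$. For $t=t_0$, and also at the non-reduced points, $|h^r|\leq108$. For $t=e^{i\theta_k}$,
$$
 h^r=(-1)^{k+1}\,27\,\big(2\cos(\theta_k/2)\big)^r\,(5+4\cos\theta_k)^{3/2},
$$
whose modulus decreases strictly with $k$. As $\beta>0$ on $(0,\pi)$, we have $\theta_1<2\pi/(n-2)\leq2\pi/3$. So the value for $k=1$ is larger than $27\cdot3^{3/2}>108$.

Thus the largest modulus is attained exactly at the $r$ points with $k=1$. There $h$ runs over the $r$-th roots of a positive number, and each point contributes a factor $\CC$. For $n\geq6$ we have $c_1(F)=r\kappa(h)$ and we are done. For $n=5$, $c_1(F)=\kappa(h)+12$ by example~\ref{ex:5} below, and adding a positive constant preserves the conclusion when $r=1$.
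\end{proof}

For the last result, let $R$ be the ring of formal functions of $\sigma\in H_I$, and let $K$ be an algebraic closure of its field of fractions. We keep $q=1$ and give $H^*(F)\ox R$ the big quantum product. Let $E$ be the Euler field, whose value at $\sigma=0$ is $c_1(F)$.

\begin{cor}
\label{cor:atoms}
The generalised eigenspaces of $E\,\cdot_\sigma$ on $H^*(F)\ox K$ are in bijection with the factors of theorem~\ref{thm:main}. Each one is isomorphic, as a $\Gamma$-module, to the corresponding factor tensored with $K$.
\end{cor}

\begin{proof}
The idempotents of the factors lift uniquely to invariant idempotents of $H^*(F)\ox R$. Let $V$ be the invariant part of one of the lifted factors, let $\nu$ be its rank, and let $\tr$ denote the trace of multiplication on $V$.

For $v\in H_I$, flatness of the quantum connection gives $\partial_v(E\,\cdot_\sigma)=v\,\cdot_\sigma+[v\,\cdot_\sigma,\mu]$, where $\mu$ is the grading operator. Therefore
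$$
 \partial_v\tr E^k=k\tr(E^{k-1}v),
$$
since neither the commutator nor the derivative of the projector onto $V$ contributes to the trace. Put $u=\nu^{-1}\tr E$ and $N=E-u$. Let $\mathfrak a\subset R$ be the ideal generated by $\tr N^k$, $k\geq1$. It is a proper ideal, because $V$ is local at $\sigma=0$.

By the proof of theorem~\ref{thm:main} and Nakayama's lemma, $N$ and $\omega$ generate the $R$-algebra $V$. Here $\omega$ is computed with the big product, and it is nilpotent by the argument of lemma~\ref{lem:nil} applied over $K$. So the image of $v$ in $V$ is a polynomial $\sum g_iN^i$, with $g_i\in R$, plus a nilpotent element. It follows that $\partial_vu\equiv g_0$ modulo $\mathfrak a$, and that
$$
 \partial_v\tr N^k=k\tr\big(N^{k-1}(v-\partial_vu)\big)\in\mathfrak a .
$$
A proper ideal of $R$ which is stable under all partial derivatives is zero. So $N$ is nilpotent in $V$, and $u$ is the only eigenvalue of $E$ on the lifted factor.

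To see that different factors have different eigenvalues, take for $v$ the unit of one factor at $\sigma=0$. Then $\partial_vu(0)$ is $1$ for this factor and $0$ for the others.
\end{proof}

\begin{rem}
For very general $X$, the Hodge classes of $F$ span exactly $H_I$. So corollary~\ref{cor:atoms} computes the spectral decomposition from which the Hodge atoms of~\cite{KKPY} are defined.
\end{rem}

\section{The cases $n=5$ and $n=6$}
\label{sec:low}

Theorem~\ref{thm:presentation} holds for all $n\geq5$, but when $r\leq2$ the generators $\kappa(h)$ and $\kappa(c)$ need not be the Chern classes. In this section $h$ and $c$ are the Chern classes again, and we find the corrections with lemma~\ref{lem:kappa}(2).

By homogeneity we may put $z=1$ in the computation. For a series $g(x,y)$ write $\bar g=g(y,x)$. The coefficient of $q$ in $I_\tau$ is
\begin{equation}
\label{eqn:first}
 -\Big(g+\bar g+\frac{g-\bar g}{x-y}\Big),
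\end{equation}
where $g=\tau(x+1,y)\,g_0$ and
\begin{align*}
 g_0&=\frac{(3x+1)(3x+2)(3x+3)(2x+y+1)(2x+y+2)(x+2y+1)}{(x+1)^{n+2}}\\
 &=12+(90-12n)x+42y+\cdots .
\end{align*}
The constant term of~\eqref{eqn:first} is $12(n-6)$ for $\tau=1$ and for $\tau=h$, and it is $12$ for $\tau=c$.

\begin{ex}
\label{ex:5}
Let $n=5$, so that $\deg q=1$. Then $I_1=1-12qz^{-1}+O(z^{-2})$ and $I_h=h-12q+O(z^{-1})$. For $\tau=c$ we have $g=12y+42xy+42y^2+\cdots$, so the linear term of~\eqref{eqn:first} is $30h$. The constant term of the coefficient of $q^2$ in $I_c$ receives $6^4=1296$ from $d=(1,1)$, and $-4\cdot6!\,4!\,2!/2^7=-1080$ from $d=(2,0)$ and $(0,2)$ together. Thus
$$
 I_c=12qz+c+30qh+216q^2+O(z^{-1}).
$$
Subtracting $12qzI_1$, we obtain
$$
 \kappa(h)=h-12q,\qquad \kappa(c)=c+30qh+360q^2 .
$$
The ring has dimension $1038$ at $q=1$, and it is isomorphic to $A^{[2]}\times A\times\CC^2$. We have $f(t)=(t-1)(t^4+3t^3+3t^2+3t+1)$. The eigenvalues of $c_1(F)$ are $12$, with multiplicity $992$, then $-96$, with multiplicity $44$, and the two simple eigenvalues $(321\pm135\sqrt5)/2$.
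\end{ex}

\begin{ex}
\label{ex:6}
Let $n=6$, so that $\deg q=2$. Now $I_c=c+12q+O(z^{-1})$, and hence
$$
 \kappa(h)=h,\qquad\kappa(c)=c+12q .
$$
At $q=1$ the ring is $A^{[2]}\times A^2\times\CC^5$, and $f(t)=(t^2-1)(t^4+2t^3+t^2+2t+1)$. The eigenvalue of $h$ is $0$ on $A^{[2]}$ and $\pm6\sqrt{-3}$ on the two copies of $A$. On the five fields it takes the four values $\pm3\sqrt3\,(3\pm2\sqrt2)$ and the value $0$, which comes from the root $t=-1$.
\end{ex}

\end{document}
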